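\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\EF{\mathrm{EF}}
\newcommand\NP{\mathrm{NP}}
\newcommand\Con{\mathrm{Con}}
\newcommand\Rfn{\mathrm{Ref}}
\newcommand\imp{\mathop{\rm Imp}\nolimits}
\newcommand\nimp{\mathop{\rm NImp}\nolimits}
\newcommand\A{\mathcal{A}}
\def\Krajicek{Kraj\'{\i}\v{c}ek}

\title{Iterated implicit proofs and jump operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proof in the implicit system $iP$ is a circuit describing a possibly
exponentially long $P$-proof, with a $P$-proof that the description is correct.
This operation is a candidate for a \emph{jump}, a computable way of making any
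proof system strictly stronger. We show that if there is a jump at all, then the
hierarchy $iP, i^2P, \dots$ is strict for every extension $P$ of extended Frege
that includes a certain finite set of axiom schemes. The converse also holds, so
strictness is equivalent to Pudl\'ak's finite consistency conjecture for
sufficiently strong theories. For polynomial-time simulations the same is true
with the hierarchy starting at $P$, and we derive its strictness from Lutz's
measure hypothesis. Under that hypothesis there are nevertheless arbitrarily
strong systems $P$ whose proofs are at most polynomially longer than those
of~$iP$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\Krajicek~\cite{K04} associated with each propositional proof system $P$ a system
$iP$, called \emph{implicit $P$}. To prove $\phi$ in $iP$ one gives a circuit that
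describes a $P$-proof of $\phi$, which may be exponentially long, and an ordinary
$P$-proof that the description is correct. Repeating the construction gives
systems $i^2P$, $i^3P$ and so on.

Each step is expected to give a strictly stronger system. The evidence for this
comes from identifying particular cases. Implicit extended Frege corresponds to
the theory $V^1_2$~\cite{K04}. Pudl\'ak and Thapen~\cite{PT} showed that implicit
resolution is equivalent to the quantified calculus $G_1$, as did Fleming, Grosser,
Pitassi and Robere~\cite{FGPR}. They also showed that a restricted, \emph{narrow}
form of the operation takes $G_k$ to $G_{k+1}$ for $k \ge 1$. Such results trade
the expectation for other open separations, one system at a time. In this paper we
ask what it takes for the expectation to hold in general.

A \emph{jump} is a computable operation that takes every proof system $Q$ to a
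proof system which $Q$ does not simulate. The oldest candidate comes from G\"odel's
theorem. Let $\Con_T(\bar n)$ say that the theory $T$ has no proof of contradiction
of length at most $n$, where $\bar n$ is a binary numeral.
Pudl\'ak~\cite{P86,P17} conjectured that $T$ has no proofs of
$\Con_{T+\Con_T}(\bar n)$ of size polynomial in $n$.
Khaniki~\cite[Theorem~5.11]{Kh24} proved that a jump exists if and only if this
holds for all \emph{sufficiently strong theories}, meaning all consistent, finitely
axiomatized theories that prove some fixed true, finitely axiomatized extension
of~$S^1_2$.

Compressing proofs looks like a much weaker operation. It adds no new principle
and saves one exponential, whereas an arbitrary jump may appeal to arbitrarily
strong true axioms. We show that this makes no difference.

Some care is needed in the statement, because the implicit version of a system
depends on how its proofs are written down~\cite[Proposition~7.1]{Kh24}. We work
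with \emph{extensions of $\EF$}, that is, systems $\EF+\A$ in which extended Frege
is given a finite set $\A$ of sound, explicitly described families of axioms. Every
proof system is p-simulated by one of these. A property holds for all
\emph{sufficiently strong} extensions if there is a sound finite $\A_0$ such that
it holds for all sound finite $\A \supseteq \A_0$. We also consider a first-order
counterpart of compression. Let $T^+$ be $T$ with all the sentences
$\Con_T(\bar m)$ added as axioms. If $T$ is consistent, then $T^+$ has exactly the
same theorems as~$T$.

\begin{theorem} \label{the:main}
The following are equivalent.
\begin{enumerate}
\item There is a jump.
\item For every sufficiently strong extension $P$ of $\EF$ and every $k \ge 1$,
the system $i^kP$ does not simulate $i^{k+1}P$.
\item No sufficiently strong theory $T$ has polynomial-size proofs of the
sentences $\Con_{T+\Con_T}(\bar n)$.
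\item No sufficiently strong theory $T$ has polynomial-size proofs of the
sentences $\Con_{T^+}(\bar n)$.
\end{enumerate}
The uniform versions of these statements, in which simulations and proofs are
required to be computable in polynomial time, are also equivalent to each other.
In the uniform version, item~2 includes the case $k=0$, that is,
$P \not\ge_p iP$.
\end{theorem}

The equivalence of items 1 and 3 is Khaniki's theorem, and our contribution is
items 2 and~4. The statements imply $\NP \ne \mathrm{coNP}$, and their uniform
versions imply $\mathrm{P} \ne \NP$, so some hypothesis is needed to establish
them. For the uniform versions a standard one is enough, namely Lutz's
\emph{measure hypothesis} that $\NP$ does not have p-measure zero~\cite{L97}.

\begin{theorem} \label{the:measure}
The measure hypothesis implies the uniform versions of the statements in
Theorem~\ref{the:main}. Moreover, it implies that for every sufficiently strong
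extension $P$ of $\EF$ and every $k \ge 0$, no algorithm running in time
$2^{n^{o(1)}}$ translates $i^{k+1}P$-proofs into $i^kP$-proofs.
\end{theorem}

Theorem~\ref{the:main} leaves out narrow implicit proofs, and it leaves out the
step from $P$ to $iP$ when only the sizes of proofs are compared. Our last result
explains both omissions. The NP-machine hypothesis used in it is a consequence of
the measure hypothesis~\cite{HP08}; we state it in Section~\ref{sec:fixed}.

\begin{theorem} \label{the:fixed}
Let $\A_0$ be any sound finite set of axiom families.
\begin{enumerate}
\item There is a sound finite $\A \supseteq \A_0$ such that $\EF+\A$ p-simulates
its own narrow implicit version.
\item Under the NP-machine hypothesis, there is a sound finite $\A \supseteq \A_0$
such that $P=\EF+\A$ simulates $iP$.
\end{enumerate}
\end{theorem}

So under the measure hypothesis, for sufficiently strong $P$, there is never an
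efficient way to convert implicit proofs into explicit ones, although sometimes
short explicit ones exist. We point out two limits of these results. The axioms
$\A_0$ are essential to our argument, and we obtain no separation for $\EF$ itself
or for the systems $G_k$. Also, we do not know an established complexity hypothesis
that implies the nonuniform statements in Theorem~\ref{the:main}.

\bigskip

We now describe how the paper is organized. Sections~\ref{sec:systems}
and~\ref{sec:implicit} fix our formalization of explicit and implicit proofs.

Section~\ref{sec:diagonal} contains the main idea. If $J$ is a jump, then an error
in $J(Q)$ implies an error in $Q$, but the second error may be enormously larger
than the first. We replace $J$ with what we call a \emph{diagonal family}. This
still gives hard tautologies for every sound $Q$, and now an error in them implies
an error in $Q$ which is at most exponentially larger. The construction uses the
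recursion theorem to define a system that imitates its own jump for as long as a
side condition permits. Egidy~\cite{E26} uses a system of this kind, with the
permission stored in an oracle, to build a relativized world with no jump and no
optimal proof system. The way we extract hard tautologies follows Messner's
diagonalization~\cite{M99}.

In Section~\ref{sec:main} we show that one more level of implicit proofs is enough
to cover this exponential gap, which gives item~2 of Theorem~\ref{the:main}.
Section~\ref{sec:theories} deals with items 3 and~4. In Section~\ref{sec:measure}
we construct a diagonal family from a random set in $\NP$ and prove
Theorem~\ref{the:measure}. Section~\ref{sec:fixed}, which proves
Theorem~\ref{the:fixed}, depends only on Sections~\ref{sec:systems}
and~\ref{sec:implicit}.

Throughout, $2_0(n)=n$ and $2_{k+1}(n)=2^{2_k(n)}$. Strings are identified with
numbers where this is convenient.

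%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof systems} \label{sec:systems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Formulas and machines} \label{sec:machines}

We represent formulas by circuits. A circuit is a sequence of nodes, each of which
is a variable, a constant, or one of $\neg, \wedge, \vee, \rightarrow$ applied to
earlier nodes. Unless stated otherwise, the last node is the output. An assignment
is a binary string $\alpha$. It gives the variable in position $v$ the value
$\alpha_v$, or $0$ if $\alpha$ is too short.

A \emph{clocked} machine is a deterministic program together with an exponent
$d \ge 1$, written in unary. It is stopped after $(n+2)^d$ steps on inputs of
length $n$. Codes of compound machines are assembled from fixed templates, so they
can be recognized, and their parts read off, in polynomial time. A code can be
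padded without changing the running time of the machine.

We will often use the following property of the Cook--Levin construction. Consider
the circuit that simulates $t$ steps of a program $M$ on a universal machine, with
some of the input hardwired. It is a rectangular array of identical cells. Hence
its size, and any one of its nodes, can be computed in time polynomial in
$|M|+\log t$, given access to the hardwired bits. Doing so does not involve
running~$M$.

\subsection{Simulations and jumps}

A \emph{verifier} is a clocked machine $Q$ taking inputs $(\pi,\phi)$. If it
accepts, we call $\pi$ a $Q$-proof of $\phi$. It is \emph{sound} if only
tautologies have proofs, and is a \emph{proof system} if exactly the tautologies
do. We say that $P$ \emph{simulates} $Q$ if, whenever $\pi$ is a $Q$-proof of
$\phi$, there is a $P$-proof of $\phi$ of size polynomial in $|\pi|+|\phi|$. It
\emph{p-simulates} $Q$, written $P \ge_p Q$, if such a proof can be computed in
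polynomial time.

A \emph{jump} is a partial computable function $J$ which maps the code of every
proof system $Q$ to the code of a proof system that $Q$ does not simulate. Nothing
is required of $J$ on other inputs.

We prove the two halves of Theorem~\ref{the:main} together, and
Sections~\ref{sec:diagonal} to~\ref{sec:theories} can be read in either of two
settings.
\begin{itemize}
\item In the \emph{nonuniform setting}, formulas indexed by a parameter $n$ have
\emph{feasible} proofs if they have proofs of size polynomial in $n$. The letters
$e$ and $f$ range over nondeterministic machines.
\item In the \emph{uniform setting}, feasible proofs must be constructible in time
polynomial in $n$. The letters $e$ and $f$ range over deterministic machines, and
``simulates'' means ``p-simulates'', including in the definition of a jump.
\end{itemize}

\subsection{Extended Frege and its extensions} \label{sec:EF}

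An \emph{axiom family} is a program $a$ with a time bound $t_a(x)=(|x|+2)^d$, where
$d \ge 1$. For each index $x$ it describes a circuit $A^a_x$, as follows. On input
$x$ it returns the number of nodes, in binary, and on input $(x,v)$ it returns node
$v$, in both cases within $t_a(x)$ steps. Missing or ill-formed answers are replaced
with defaults, so that every program describes some circuits. The family is
\emph{sound} if they are all tautologies. For example, the Cook--Levin translations
of a true universal statement about a polynomial-time machine form a sound family,
indexed by the input length written in binary.

Fix a Frege system which has modus ponens as its only rule and has the constant $1$
among its finitely many axioms. A \emph{homomorphism} from a circuit $A$ to a
circuit $D$ is a map $h$ on nodes which preserves constants and connectives, so that
for example a node $u \wedge v$ goes to a node $h(u) \wedge h(v)$. Variables may be
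mapped anywhere. The image of the output is an \emph{instance} of~$A$.

\begin{definition}
Let $\A$ be a finite set of axiom families, not necessarily sound. An $\EF+\A$
proof of $\phi$ consists of a circuit $D$ which begins with $\phi$, and a sequence
of nodes of $D$, called \emph{lines}, which ends with the output node of $\phi$.
Each line $v$ is justified in one of two ways:
\begin{itemize}
\item by pointers to earlier lines $u$ and $u \rightarrow v$
\item as an instance of a Frege axiom or of some $A^a_x$ with $a \in \A$, by giving
the name of the axiom (the pair $a,x$ in the second case), its number of nodes, and
a pointer to a list of the values of the homomorphism.
\end{itemize}
\end{definition}

For empty $\A$ this is Frege with shared subformulas, a standard formulation of
extended Frege; compare~\cite{J04}. We write proofs as \emph{tables}. A table of
length $N$ is a sequence of $N$ numbers less than $N$. It has a header giving the
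positions of its parts, each node and each line occupies a fixed number of entries,
and it may be padded at the end. In particular, a proof of length $N$ can only use
axioms with index less than $N$ and with at most $N$ nodes.

For any deterministic machine $q$, let $\Rfn(q)$ be the following axiom family. Its
member with index $N$ begins with $N$ variables for a self-delimiting code of a pair
$(\pi,\phi)$, followed by $N$ variables for an assignment $\alpha$. It says that if
$q$ accepts $(\pi,\phi)$ within $N$ steps, then $\alpha$ satisfies $\phi$. The code
of $\Rfn(q)$ is computable from $q$, and the family is sound if and only if $q$ is.
We use the following classical fact.

\begin{lemma}[\cite{C75,KP89}] \label{lem:ref}
If $q$ runs in polynomial time and $\Rfn(q) \in \A$, then $q$-proofs can be
translated into $\EF+\A$ proofs in polynomial time.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
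\section{Implicit and iterated implicit proofs} \label{sec:implicit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $P$ is $\EF+\A$ for a finite set $\A$, which need not be sound.

A verifier $Q$ is \emph{local} if its proofs are tables and it is given by a
clocked oracle machine $V$, its \emph{tester}, in the following way. A table $W$ of
length $N$ is a proof of $\phi$ if and only if $V^W(\phi,N,z)$ accepts for all
$z<N^2$, where $N$ and $z$ are written in binary.

The verifier $P$ is local. A test checks one node of $D$, or one line, or that the
homomorphism attached to one line behaves correctly at one node of the axiom. Notice
that a test needs to know only the size of $\phi$ and one of its nodes.

A circuit $C$ with $\ell$ variables and $\ell$ outputs, placed first and last,
describes a table of length $2^\ell$. Given a tester $V$, let $\gamma_{C,\phi}$ be
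the Cook--Levin circuit, with $2\ell$ variables for $z$, which simulates $V$ on
$(\phi,2^\ell,z)$ and has a copy of $C$ after every step to answer oracle queries.
It is a tautology if and only if $C$ describes a proof of~$\phi$.

\begin{definition}[after \cite{K04,PT}]
Let $Q$ be local. An $\imp_P(Q)$-proof of $\phi$ is a table consisting of a circuit
$C$ and a $P$-proof $\Pi$ of $\gamma_{C,\phi}$, formed using the tester of $Q$. We
put $i^0P=P$ and $i^{k+1}P=\imp_P(i^kP)$.
\end{definition}

The iteration makes sense because $\imp_P(Q)$ is again local. Its tester checks that
$C$ is well-formed, one node at a time, and runs the tests of $P$ on $\Pi$. These
need single nodes of $\gamma_{C,\phi}$, which by Section~\ref{sec:machines} can be
computed in time polynomial in $|\phi|+\log|C|$ with oracle access to $C$. We write
$V_k$ for the tester of $i^kP$. The code of $i^kP$ contains $\A$ and
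$V_0,\dots,V_k$.

We have $i^{k+1}P \ge_p i^kP$. Indeed, a table of length $N$ is described by a lookup
circuit $C$, and then $\gamma_{C,\phi}$ has $O(\log N)$ variables and can be proved
in $\EF$ by cases. The next lemma shows that $i^kP$ is sound if $\A$ is, so that it
is then a proof system.

\begin{lemma} \label{lem:unfold}
There is an algorithm, independent of $\A$, with the following property. Given $k$,
an $i^kP$-proof of $\phi$ of length $N$, and an assignment falsifying $\phi$, it
outputs an assignment falsifying some $A^a_x$ with $a \in \A$ and $x<2_k(N)$. It
runs in time polynomial in $2_k(N)$.
\end{lemma}

\begin{proof}
For $k=0$, evaluate $D$ under the assignment and find the first false line. It is
not derived by modus ponens and is not an instance of a Frege axiom. So it is an
instance of some $A^a_x$, under a homomorphism $h$ listed in the proof. Output the
values of the nodes $h(0),h(1),\dots$.

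For $k+1$, let the proof be $(C,\Pi)$. Try all assignments to the circuit of $\Pi$.
If one of them falsifies the last line, apply the case $k=0$ to $\Pi$. Otherwise
$\gamma_{C,\phi}$ is a tautology, and $C$ describes an $i^kP$-proof of $\phi$ of
length at most $2^N$. Write this proof out and continue recursively.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Diagonal families} \label{sec:diagonal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $e$ be a machine, identified with its code, and let $n \ge |e|$. We say that $e$
\emph{passes} $n$ if it has an accepting computation of at most $2^n$ steps on input
$(e,1^n)$. We say that $e$ is \emph{fast} if it passes every $n \ge |e|$, and does so
by computations of length polynomial in~$n$.

\begin{definition}
A \emph{diagonal family} consists of formulas $\delta_{e,n}$, for $n \ge |e|$,
computable from $(e,1^n)$ in polynomial time, such that for every $e$
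\begin{itemize}
\item[(D1)] if $e$ is fast, then some $\delta_{e,n}$ is not a tautology
\item[(D2)] if $n$ is least such that $\delta_{e,n}$ is not a tautology, then $e$
passes $n$.
\end{itemize}
\end{definition}

One can think of $e$ as vouching for $\delta_{e,n}$ when it passes $n$. A machine
that quickly vouches for all of its formulas is eventually wrong, and the first false
formula is always one that it vouched for.

\subsection{Hard tautologies}

Fix a diagonal family. For a verifier $Q$ and a machine $f$ with output, let
$e(Q,f)$ be the machine which on input $(x,1^n)$ runs $f$ on the same input, and
accepts if the output is a $Q$-proof of $\delta_{x,n}$. Let $E_Q$ be the set of all
codes $e(Q,f)$, and let $\Delta_Q$ consist of the formulas $\delta_{e,n}$ with
$e \in E_Q$ and $n \ge |e|$, indexed by the pairs $(e,1^n)$.

\begin{lemma} \label{lem:hard}
Let $Q$ be a verifier.
\begin{enumerate}
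\item If $e \in E_Q$ and $m$ is least such that $\delta_{e,m}$ is not a tautology,
then $e$ passes $m$, and any computation showing this contains a $Q$-proof of
$\delta_{e,m}$ of size at most $2^m$.
\item If $Q$ is sound, then the formulas in $\Delta_Q$ are tautologies and do not
have feasible $Q$-proofs.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is (D2) together with the definition of $E_Q$. It implies that if $Q$ is
sound, then $\Delta_Q$ contains only tautologies.

Suppose these have feasible $Q$-proofs. Let $f$ be a machine that on input $(e,1^n)$
constructs such a proof, or in the nonuniform setting guesses one. There is a
polynomial $p$ such that $e(Q,f)$ accepts $(e,1^n)$ within $p(n)$ steps for all
$e \in E_Q$ and $n \ge |e|$, and this remains true if we pad $f$. Pad it until
$p(n) \le 2^n$ for all $n \ge |e(Q,f)|$. Then $e(Q,f)$ is fast, so by (D1) some
formula in $\Delta_Q$ is not a tautology, a contradiction.
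\end{proof}

\subsection{From jumps to diagonal families}

\begin{lemma} \label{lem:jump}
If there is a jump, then there is a diagonal family.
\end{lemma}

\begin{proof}
Let $J$ be a jump. Given a deterministic machine $q$ and a machine $e$, call a pair
$(\pi,\phi)$ \emph{$n$-accepted} if $|\pi|+|\phi| \le n$, the machine $q$ on input $e$
outputs a verifier within $n$ steps, and this verifier accepts $(\pi,\phi)$ within
$n$ steps.

Define a verifier $Q_{q,e}$ as follows. A proof of $\phi$ is either its truth table,
or a tuple $(1^n,\pi,w_{|e|},\dots,w_n)$ in which $n \ge |e|$, the pair $(\pi,\phi)$
is $n$-accepted, and each $w_m$ is a computation showing that $e$ passes $m$. We call
$n$ the \emph{level} of such a tuple. The code of $Q_{q,e}$ is computable from $q$
and $e$. So by the recursion theorem we can fix a machine $q$ which computes the
partial function
\[
e \mapsto J(Q_{q,e}).
\]
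Write $Q_e$ for $Q_{q,e}$. The statement that $\phi$ is a tautology for every
$n$-accepted pair $(\pi,\phi)$ is a coNP property of $(e,1^n)$. Let $\delta_{e,n}$
be a formula, constructed in polynomial time, which is a tautology if and only if
this statement holds. If it does hold, then all $Q_e$-proofs of level $n$ are proofs
of tautologies.

For (D1), suppose that $e$ is fast and that every $\delta_{e,n}$ is a tautology. Then
$Q_e$ is a proof system, so $q$ halts on $e$ and outputs $J(Q_e)$. If $\pi$ is a
$J(Q_e)$-proof of $\phi$, then $(\pi,\phi)$ is $n$-accepted for some $n \ge |e|$ given
by a fixed polynomial in $|\pi|+|\phi|$. Since $e$ is fast, there are computations
$w_{|e|},\dots,w_n$ of polynomial size, and in the uniform setting we can find them
by running $e$. Thus $Q_e$ simulates $J(Q_e)$, which is impossible.

For (D2), let $n$ be least such that $\delta_{e,n}$ is not a tautology, and suppose
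that $e$ does not pass $n$. Then there are no $Q_e$-proofs of level $n$ or more. The
proofs of lower level prove only tautologies, so $Q_e$ is a proof system. Hence the
output $J(Q_e)$ of $q$ on $e$ is sound. But then $\delta_{e,n}$ is a tautology, a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main construction} \label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We show that the hard tautologies for one level of the implicit hierarchy are easy
for the next level.

\begin{theorem} \label{the:upper}
Fix a diagonal family. There is a set $\A_0$ of three sound axiom families with the
following property. Let $P=\EF+\A$ for a finite $\A \supseteq \A_0$, and let
$k \ge 1$, or $k \ge 0$ in the uniform setting. Then the formulas in $\Delta_{i^kP}$
have $i^{k+1}P$-proofs constructible in polynomial time.
\end{theorem}

\begin{proof}
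Steps 1 and 2 turn item~1 of Lemma~\ref{lem:hard} into an axiom, which says that
$\delta_{e,n}$ follows from certain instances of the axioms in $\A$. This implication
is true whether or not $\A$ is sound, and that is why one family of axioms can serve
for all $\A$. Step~3 uses it to give a very long but very regular $P$-proof of
$\delta_{e,n}$. Steps 4 to~6 compress this proof $k+1$ times.

A \emph{task} is a pair $y=(e,1^n)$ such that $n \ge |e| \ge 2$ and $e \in E_Q$, where
$Q$ is $i^k(\EF+\A)$ for some nonempty finite $\A$, not necessarily sound, and some
$k$ as in the theorem. Tasks can be recognized in polynomial time, and $\A$, $k$ and
$V_0,\dots,V_k$ can be read off from $e$. When a task is given, $P$ stands for
$\EF+\A$. Let $d_\A$ be the largest exponent in the time bounds of the families in
$\A$, and let $d=d_0d_\A$, where $d_0 \ge 2$ is a constant chosen in Step~1. Put
\[
\ell_j = 2_{k-j}(n^d) \qquad \text{for } j=0,\dots,k.
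\]
Thus $\ell_k=n^d$ and $\ell_j=2^{\ell_{j+1}}$.

\paragraph{Step 1.}
We describe an algorithm $F$ which, on a task $y$, halts within $2^{\ell_0}$ steps and
outputs an assignment $\alpha_y$ with the following property:
\begin{equation} \label{eq:witness}
\parbox{0.8\textwidth}{if $\delta_{e,n}$ is not a tautology, then $\alpha_y$
falsifies some $A^a_x$ with $a \in \A$ and $t_a(x) \le \ell_0$.}
\end{equation}

The algorithm tests the formulas $\delta_{e,m}$ with $|e| \le m \le n$ by brute
force, in time $2^{n^{O(1)}}$. If they are all tautologies it outputs the empty
string. Otherwise it takes the least $m$ for which there is a falsifying assignment,
and looks for a computation showing that $e$ passes $m$. One exists by
Lemma~\ref{lem:hard}. In the uniform setting it is found in time $2^{O(n)}$ by running
$e$. In the nonuniform setting it is found in time $2^{2^{O(n)}}$ by exhaustive
search; this is the only place where we need $k \ge 1$. The computation contains an
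$i^kP$-proof of $\delta_{e,m}$ of length at most $2^n$. The algorithm applies
Lemma~\ref{lem:unfold} to this proof and outputs the result.

The last stage takes time polynomial in $2_{k+1}(n)$. So the total time is at most
$2_{k+1}(n^{d_0}) \le 2^{\ell_0}$, for a constant $d_0$ depending only on the diagonal
family. The index of the falsified axiom satisfies $|x| \le 2_k(n)$, and hence
\[
t_a(x) \le (2_k(n)+2)^{d_\A} \le 2_k(n^{2d_\A}) \le \ell_0 .
\]

\paragraph{Step 2.}
We define a circuit $B_y$. It begins with $\delta_{e,n}$. Next comes the Cook--Levin
circuit for $2^{\ell_0}$ steps of $F$ on $y$. This part has no variables, and has
$2^{\ell_0}$ designated nodes whose values are the bits of $\alpha_y$ followed by
zeros.

Then there is a block of $2^{\ell_0}$ nodes for each pair $(a,x)$ with $a \in \A$ and
$x<2^{\ell_0}$. If $t_a(x) \le \ell_0$, then $A^a_x$ has at most $2^{\ell_0}$ nodes.
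In this case the block contains a copy of it, in which the variable in position $v$ is
replaced with the $v$th designated node. Otherwise the block contains a copy of the
Frege axiom $1$. Unused positions are filled with constants. Let $b_1,\dots,b_s$ be
the outputs of these copies. The circuit ends with $s$ nodes computing
\[
b_1 \rightarrow (b_2 \rightarrow \cdots (b_s \rightarrow \delta_{e,n}) \cdots).
\]

For every task, $B_y$ is a tautology. This is clear if $\delta_{e,n}$ is one, and
otherwise by~(\ref{eq:witness}) one of $b_1,\dots,b_s$ has the constant value $0$.

To compute a given node of $B_y$ we need only arithmetic on addresses, the formula
$\delta_{e,n}$, and a constant number of runs of a program from $\A$, each for at most
$\ell_0$ steps. This takes time polynomial in $\ell_0$, where the polynomial does not
depend on the task. So there is a sound axiom family $B$ whose member with index
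$(y,1^{\ell_0})$ is $B_y$. At indices not of this form we let it be the constant~$1$.

\paragraph{Step 3.}
For a task with $B \in \A$ we define a $P$-proof $W^0_y$ of $\delta_{e,n}$. Its
circuit is $B_y$. The first line is the output of $B_y$, which is an instance of an
axiom from $B$ under the identity homomorphism. The next lines are $b_1,\dots,b_s$,
which are instances of axioms under the homomorphisms described in Step~2. Then $s$
applications of modus ponens give $\delta_{e,n}$. As in Step~2, the table has length
$2^{\ell_0^{O(1)}}$ and any entry can be computed in time polynomial in~$\ell_0$.

\paragraph{Step 4.}
We define tables $W^1_y,\dots,W^k_y$ and a second axiom family $\Gamma$. A single
polynomial-time algorithm will compute the entries of $W^j_y$, for all
$j=0,\dots,k$, from $(y,j,1^{\ell_j})$ and an address. In this step we assume that
clocked codes for this algorithm and for $\Gamma$ are available, and we justify the
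assumption in Step~5.

Call a task \emph{good} if $B,\Gamma \in \A$. For a good task and $j \le k$, let
$C^j_y$ be the Cook--Levin circuit of the algorithm with $(y,j,1^{\ell_j})$ hardwired,
so that $C^j_y$ describes $W^j_y$. Let $\Gamma^j_y$ be the formula
$\gamma_{C,\phi}$ for $C=C^j_y$ and $\phi=\delta_{e,n}$, formed using the tester $V_j$.
For $j<k$ we make the following definitions.
\begin{itemize}
\item The member of $\Gamma$ with index $(y,j,1^{\ell_{j+1}})$ is $\Gamma^j_y$. At all
other indices, including those with a task that is not good, it is the constant~$1$.
\item The table $W^{j+1}_y$ consists of $C^j_y$ and a $P$-proof of $\Gamma^j_y$ with
one line, justified as an instance of this member of $\Gamma$ under the identity
homomorphism.
\end{itemize}

Both $C^j_y$ and $\Gamma^j_y$ are Cook--Levin circuits. Since $\ell_j=2^{\ell_{j+1}}$
and $|V_j| \le n \le \ell_{j+1}$, their time bounds can be written down in binary, and
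any hardwired bit can be computed, in time polynomial in $\ell_{j+1}$. By
Section~\ref{sec:machines}, the same is true of any one of their nodes, and therefore
of any entry of $W^{j+1}_y$. This gives the required time bounds for the algorithm and
for~$\Gamma$.

\paragraph{Step 5.}
We remove the circularity from Step~4. Let $U$ be one algorithm that computes both the
entries of the tables $W^j_y$ and the sizes and nodes of the members of $\Gamma$. It
takes an additional argument $c$, which it treats as a clocked code for $U$ itself. It
obtains the two codes needed in Step~4 by hardwiring $c$ into $c$, with time bounds
computed from the clock of~$c$.

To fix the number of variables of $C^j_y$, we pad $W^j_y$ to length exactly
$2^{(|c|+\ell_j)^g}$ for a constant $g$. If $g$ is large enough, then this leaves room
for the whole table. For $j=0$ this follows from Step~3. For $W^{j+1}_y$ it holds
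because the logarithms of the sizes of $C^j_y$ and $\Gamma^j_y$ are
$O(g\,(|c|+\ell_{j+1})^2)$, and the name of the axiom used has $O(\ell_{j+1})$ bits.

The algorithm $U$ copies $c$ but never runs it. So, whatever $c$ is, $U$ runs in time
bounded by a fixed polynomial in the length of its whole input. We now let $c$ be the
code of $U$ with this polynomial as its clock. Then the assumption made in Step~4 is
true.

For a good task, $W^0_y$ is a $P$-proof of $\delta_{e,n}$ by Step~3, and $W^{j+1}_y$
is an $i^{j+1}P$-proof of $\delta_{e,n}$ by its definition. These are syntactic facts
which do not depend on the soundness of any axioms. Since $C^j_y$ describes $W^j_y$,
it follows that $\Gamma^j_y$ is a tautology for every $j \le k$. In particular the
family $\Gamma$ is sound.

\paragraph{Step 6.}
Let $R$ be the verifier which accepts $(\pi,\phi)$ if $\pi$ consists of a good task
$y$ followed by enough padding to give time to construct $\Gamma^k_y$, and $\phi$ is
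$\Gamma^k_y$. It is sound by Step~5. We set
\[
\A_0=\{B,\ \Gamma,\ \Rfn(R)\}.
\]

Now fix $\A \supseteq \A_0$ and $k$. Every formula $\delta_{e,n}$ in $\Delta_{i^kP}$
comes from a good task $y$. As $d$ and $V_k$ are now fixed and $\ell_k=n^d$, we can
construct $C^k_y$ and $\Gamma^k_y$ in time polynomial in $n$. By Lemma~\ref{lem:ref}
we can also construct a $P$-proof $\Pi$ of $\Gamma^k_y$. Then $(C^k_y,\Pi)$ is the
required $i^{k+1}P$-proof of $\delta_{e,n}$.
\end{proof}

\begin{corollary} \label{cor:12}
Items 1 and 2 of Theorem~\ref{the:main} are equivalent, in both settings.
\end{corollary}

\begin{proof}
Suppose there is a jump. Take a diagonal family from Lemma~\ref{lem:jump} and take
$\A_0$ from Theorem~\ref{the:upper}. If $\A \supseteq \A_0$ is sound and $P=\EF+\A$,
then $\Delta_{i^kP}$ has feasible proofs in $i^{k+1}P$, and by Lemma~\ref{lem:hard} it
does not have them in $i^kP$.

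Conversely, suppose item 2 holds for all sound $\A \supseteq \A_0$. Given a proof
system $Q$, let $P=\EF+(\A_0 \cup \{\Rfn(Q)\})$ and $J(Q)=i^2P$. Since
$iP \ge_p P \ge_p Q$, the system $Q$ does not simulate $J(Q)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finite consistency statements} \label{sec:theories}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finish the proof of Theorem~\ref{the:main} by showing
$1 \Rightarrow 4 \Rightarrow 3 \Rightarrow 1$. We use provable
$\Sigma^b_1$-completeness~\cite{B86}: for each $\Sigma^b_1$ formula, a witness to a
numerical instance can be turned in polynomial time into an $S^1_2$-proof of that
instance, and this fact is provable in $S^1_2$.

\medskip\noindent\emph{Proof that $1 \Rightarrow 4$.}
Take a diagonal family from Lemma~\ref{lem:jump}. Let $T_0$ be $S^1_2$ together with
the totality of exponentiation and the sentence (D2). Let $T$ be a consistent,
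finitely axiomatized theory proving $T_0$. Define a $Q$-proof of $\phi$ to be a
$T$-proof of the sentence ``$\phi$ is a tautology''. Then $Q$ is sound, because $T$ is
consistent.

Let $\theta(e,u)$ be the $\Pi^b_1$ formula saying that if $e \in E_Q$ and
$|e| \le |u|$, then $\delta_{e,|u|}$ is a tautology. Argue in $T_0$ and suppose that
$\theta(e,u)$ fails. By (D2), for some $m \le |u|$ the formula $\delta_{e,m}$ is not a
tautology and has a $Q$-proof of size at most $2^m$. By $\Sigma^b_1$-completeness, $T$
also has a proof of size polynomial in $m$ that it is not a tautology. So for some
constant $c$,
\begin{equation} \label{eq:T0}
T_0 \vdash \Con_T(2^{c|u|}) \rightarrow \theta(e,u).
\end{equation}

Now argue in $S^1_2$, and suppose that $\theta(e,u)$ fails and $|u|=n$. By
$\Sigma^b_1$-completeness and the fixed proof of~(\ref{eq:T0}), there is a $T$-proof
of $\neg\Con_T(\overline{2^{cn}})$ of size polynomial in $n$. But
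$\Con_T(\overline{2^{cn}})$ is an axiom of $T^+$, of length $O(n)$. Thus for some
polynomial $p$,
\[
S^1_2 \vdash \Con_{T^+}(p(|u|)) \rightarrow \theta(e,u).
\]
It follows that a $T$-proof of $\Con_{T^+}(\overline{p(n)})$ can be turned in
polynomial time into a $Q$-proof of any $\delta_{e,n}$ in $\Delta_Q$. By
Lemma~\ref{lem:hard}, such $T$-proofs cannot be feasible. \qed

\medskip\noindent\emph{Proof that $4 \Rightarrow 3$.}
Each new axiom of $T^+$ follows from $\Con_T$ by instantiation. So $S^1_2$ proves
$\Con_{T+\Con_T}(p(|u|)) \rightarrow \Con_{T^+}(|u|)$ for some polynomial $p$. \qed

\medskip\noindent\emph{Proof that $3 \Rightarrow 1$.}
This is the argument of~\cite{KP89,Kh24}. Let item 3 hold above the true theory $T_0$.
Given a proof system $Q$, let $T$ be $T_0$ plus the sentence ``$Q$ is sound''. Then
$T+\Con_T$ is true, so the propositional translations $\kappa_n$ of
$\Con_{T+\Con_T}(\bar n)$ are tautologies. Let $J(Q)$ extend $Q$ by accepting $1^n$ as
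a proof of $\kappa_n$. If $Q$ simulates $J(Q)$, then the $\kappa_n$ have feasible
$Q$-proofs. The theory $T$ can check these and knows that $Q$ is sound, so it has
feasible proofs of $\Con_{T+\Con_T}(\bar n)$, a contradiction. \qed

\medskip

If we start from Pudl\'ak's conjecture in its original form, then we can say which
theories are sufficiently strong.

\begin{corollary}
Suppose that item 3 holds for all consistent, finitely axiomatized extensions of
$S^1_2$. Then item 4 holds for all consistent, finitely axiomatized extensions of
$I\Sigma_1$.
\end{corollary}

\begin{proof}
Form $J$ as in the last proof, with $T_0=S^1_2$. The theory $I\Sigma_1$ proves uniform
$\Sigma_1$ reflection for elementary arithmetic (see~\cite{Be05}), and hence proves
that every true $\Pi_1$ sentence is consistent with $S^1_2$. Applying this twice, it
proves that if $Q$ is sound then $T$ is consistent, and then that $T+\Con_T$ is
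consistent. So it proves that $J$ preserves soundness. This is the only property of $J$
used to establish (D2) in Lemma~\ref{lem:jump}, and the rest of that argument is
elementary. Therefore $I\Sigma_1$ proves the base theory used for $1 \Rightarrow 4$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The measure hypothesis} \label{sec:measure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we work in the uniform setting. We identify a language with its
characteristic sequence, listing strings by length and then lexicographically. A
\emph{martingale} is a function $\mu$ from binary strings to nonnegative rationals with
$\mu(w)=(\mu(w0)+\mu(w1))/2$. It \emph{succeeds} on a language if it is unbounded on
the prefixes of that language. The measure hypothesis says that no polynomial-time
martingale succeeds on every language in $\NP$.

For each $c$ there is one polynomial-time martingale which succeeds wherever some
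martingale computable in time $O(|w|^c)$ succeeds~\cite{L92,ATZ97}. So the hypothesis
gives us a language $L \in \NP$ on which no martingale computable in time $O(|w|^c)$
succeeds. We fix such an $L$, for an absolute constant $c$ that is large enough for the
two claims below.

Call the numbers $2_j(1)$, that is, $1,2,4,16,\dots$, \emph{checkpoints}. Let $r(n)$ be
the largest $s \le n$ such that the first $s$ strings of length $n$ all belong to $L$.
For a machine $e$, let $\nu(e)$ be the least checkpoint $n \ge |e|$ which $e$ does not
pass, if there is one.

\begin{claim} \label{cla:unbounded}
The function $r$ is unbounded on the checkpoints.
\end{claim}

\begin{proof}
Suppose $r(n)<s$ at every checkpoint. At each checkpoint $n \ge s$, bet on the first
$s$ strings of length $n$ by dividing the capital equally among the $2^s-1$ patterns
other than $1^s$. Each time, the capital is multiplied by $2^s/(2^s-1)$. This
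martingale is computable in quadratic time and succeeds on~$L$.
\end{proof}

The next claim allows each machine one prediction about $L$. The idea is the one behind
Ku\v{c}era's theorem that random sets compute diagonally nonrecursive
functions~\cite{Ku85}.

\begin{claim} \label{cla:bounded}
There is a constant $b$ such that $r(\nu(e))<2|e|+b$ whenever $\nu(e)$ is defined.
\end{claim}

\begin{proof}
Let $\mu_e$ be the martingale which starts with capital $2^{-2|e|-1}$, stakes
everything on membership for each of the first $\nu(e)$ strings of length $\nu(e)$, and
makes no other bets. Let $\mu=\sum_e \mu_e$.

A prefix of length $N$ only involves strings of length at most $\log N$. So the
martingales with $|e|>\log N$ have not yet bet, and their total capital is the sum of a
geometric series. To evaluate the fewer than $2N$ others, it is enough to run each
machine for at most $N$ steps at each checkpoint up to $\log N$. Hence $\mu$ is
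computable in time $O(N^c)$, and so it is bounded on $L$, say by $2^{b-2}$. Along $L$
the capital of $\mu_e$ reaches $2^{r(\nu(e))-2|e|-1}$, and the claim follows.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{the:measure}.}
Say that $n \ge |e|$ is \emph{live} for $e$ if $n$ is a checkpoint and $e$ passes all
checkpoints $m$ with $|e| \le m<n$. This can be decided in time polynomial in $n$,
since $2^m \le n$ for each such $m$. As $L \in \NP$, the condition $r(n)<2|e|+b$ is a
coNP property of $(e,1^n)$. If $n$ is live for $e$, let $\delta_{e,n}$ be a formula
which is a tautology if and only if this condition holds. Otherwise let $\delta_{e,n}$
be the constant~$1$.

Suppose $\delta_{e,n}$ is not a tautology. Then $n$ is live, and $n \ne \nu(e)$ by
Claim~\ref{cla:bounded}. So $e$ passes $n$, which proves (D2). Next suppose that $e$
passes every $n \ge |e|$. Then all checkpoints $n \ge |e|$ are live, and by
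Claim~\ref{cla:unbounded} some $\delta_{e,n}$ is not a tautology. This proves (D1), and
does so without any polynomial bound on the running time of~$e$.

Because of this, the proof of Lemma~\ref{lem:hard} gives more. If $Q$ is sound, then
$Q$-proofs of the formulas in $\Delta_Q$ cannot be constructed in time $2^{n^{o(1)}}$.
For if $f$ constructed them, then after padding $e(Q,f)$ would pass every
$n \ge |e(Q,f)|$. Taking $Q=i^kP$ and applying Theorem~\ref{the:upper}, we get the
second part of Theorem~\ref{the:measure}. This includes the uniform version of item~2
of Theorem~\ref{the:main}, and the other items follow. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed points} \label{sec:fixed}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For both parts of Theorem~\ref{the:fixed} we give $P$, as an axiom, a reflection
principle for its own implicit proofs. We then show that this circular axiom is sound,
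because it can have no smallest counterexample. Self-reference is used in a similar
spirit by Hrube\v{s} (see~\cite{P17}) to find an unprovable sentence whose finite
consistency statements have short proofs.

\subsection{Narrow implicit proofs}

In a narrow implicit proof~\cite{K04,PT} the circuit outputs a whole line at once, so no
line is larger than the circuit. In our formalization lines are pointers, and the only
thing left to restrict is the size of the axioms. We define $\nimp_P(P)$ like $iP$,
with $\gamma_{C,\phi}$ also testing that each axiom $A^a_x$ used in the described proof
has at most as many nodes as~$C$.

\medskip\noindent\emph{Proof of Theorem~\ref{the:fixed}, part 1.}
For a machine $q$, let $P_q=\EF+(\A_0 \cup \{\Rfn(q)\})$. By the recursion theorem there
is a machine $q$ which first computes its own code and then runs the verifier of
$\nimp_P(P)$, for $P=P_q$. It runs in polynomial time, so $P \ge_p \nimp_P(P)$ by
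Lemma~\ref{lem:ref}.

Suppose $\Rfn(q)$ is not sound, and let $N$ be the least index of a member which is not
a tautology. Then $q$ accepts a proof $\pi=(C,\Pi)$ of a falsifiable formula, with
$|\pi|<N$. As in Lemma~\ref{lem:unfold}, a falsifiable axiom is used either in $\Pi$ or
in a correct narrow proof described by $C$. In both cases it has at most $|\pi|$ nodes.
Since $\A_0$ is sound, it is a member of $\Rfn(q)$, say with index $M$. That member has
at least $M$ nodes, so $M<N$, a contradiction. \qed

\subsection{Unrestricted implicit proofs}

An unrestricted implicit proof can use axioms much larger than itself, so the argument
above breaks down. To repair it, we require each proof to come with a string that is
easy to check but cannot be recovered from any short description.

The \emph{NP-machine hypothesis}~\cite{HP08} says that there are $\epsilon>0$ and an NP
machine accepting $0^*$ such that no deterministic machine running in time
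$2^{n^\epsilon}$ finds an accepting computation on $0^n$ for infinitely many $n$. Fix an
integer $c>1/\epsilon$, and call an accepting computation on $0^{n^c}$ a
\emph{ticket for $n$}. Tickets exist for every $n$, have polynomial size and can be
checked in polynomial time. No algorithm running in time $2^{O(n)}$ finds them for
infinitely many~$n$.

\medskip\noindent\emph{Proof of Theorem~\ref{the:fixed}, part 2.}
Run the algorithm of Lemma~\ref{lem:unfold} with $k=1$, cut off at its time bound, on
every table written with at most $n$ bits and every assignment of length at most $n$.
Let $X_n$ be the set of outputs. It does not depend on any choice of axioms, it can be
listed in time $2^{O(n)}$, and $X_n \subseteq X_m$ for $n \le m$.

Say that a string \emph{carries} a ticket for $m$ if it begins with the code of a pair
$((1^m,w,\pi),\phi)$ in which $w$ is a ticket for $m$. There is an $n_0$ such that for
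$m \ge n_0$ no string in $X_m$ carries a ticket for $m$, since otherwise searching $X_m$
would find tickets for infinitely many~$m$.

Define $P_q$ as in part 1. By the recursion theorem there is a polynomial-time machine
$q$ which accepts exactly the pairs $((1^n,w,\pi),\phi)$ such that
\begin{itemize}
\item $n \ge n_0$ and $w$ is a ticket for $n$
\item $\pi$ is an $iP_q$-proof of $\phi$, and $|\pi|+|\phi| \le n$.
\end{itemize}
Let $P=P_q$. Any $iP$-proof becomes a $q$-proof of polynomial size when we add a ticket,
so $P$ simulates $iP$ by Lemma~\ref{lem:ref}.

It remains to show that $q$ is sound. If it is not, take an accepted pair
$((1^n,w,\pi),\phi)$ with $\phi$ falsifiable and $n$ least. Applying
Lemma~\ref{lem:unfold} to $\pi$ gives a string in $X_n$ which falsifies an axiom of $P$.
Since $\A_0$ is sound, this axiom is a member of $\Rfn(q)$. So the string begins with
the code of an accepted pair $((1^m,w',\pi'),\phi')$ with $\phi'$ falsifiable, and thus
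carries a ticket for $m$. By minimality $m \ge n \ge n_0$, and the string is in $X_m$.
This contradicts the choice of $n_0$. \qed

\end{document}
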